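\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\Ps}{\mathcal P_{\rm s}}
\newcommand{\Pa}{\mathcal P_{\rm a}}
\newcommand{\Pt}{\mathcal P_{\rm t}}
\newcommand{\ot}{\otimes}
\newcommand{\Curv}{\operatorname{Curv}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{The Geometry of the Quantum Euclidean Space\\
from a Classical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiore and Madore showed that each of the two covariant differential
calculi on $\bR^3_q$ has a frame, a metric and two flat torsion-free
connections compatible with the metric up to a conformal factor. A short
proof of this theorem is given. The frame is obtained from a two-term
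recursion. Its $RTT$-relations, originally verified by computer, are
obtained without calculation by evaluating one matrix identity at a
character of a subalgebra. The metric, the dual derivations and the
uniqueness of the covariant connections follow.
\end{abstract}

\section{Introduction and motivation}

The quantum Euclidean spaces were introduced in 1989 by Faddeev,
Reshetikhin and Takhtajan~\cite{FRT}, and their two covariant
differential calculi were found soon afterwards~\cite{CSW}. They are a
natural test for a noncommutative Riemannian geometry, which ought to
recognize them as flat. Fiore and Madore~\cite{FM} carried out this test
for $\bR^3_q$ in the frame formalism~\cite{DM}. After a small extension
of the algebra they found, for each calculus, a frame dual to inner
derivations, an $SO_q(3)$-covariant metric, and two covariant
torsion-free connections. These connections have zero curvature and are
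compatible with the metric up to a conformal factor.

The laborious part of their proof concerns the frame. Its components are
found by solving 27 commutation relations, and are then shown to satisfy
$RTT$-relations, 45 nontrivial identities which were checked with
REDUCE. Cerchiai, Fiore and Madore~\cite{CFM} later treated all
dimensions by means of homomorphisms defined on cross products with the
Borel subalgebras of $U_qso(N)$. There the computation reappears in the
proof that these maps are homomorphisms; see the summary~\cite{CFM2}. We
show here that for $\bR^3_q$ it can be avoided. The braid matrix defines
a bimodule map, and the matrix of a bimodule map in a frame is constant.
It can therefore be evaluated at a single `point', and there is a point
at which the matrix of the frame is the identity.

In Section~2 we recall the definitions and derive the general formulae
which we need. In Section~3 we describe the algebra and the point just
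mentioned. In Section~4 we construct the frames and find their
relations. In Section~5 we treat the metric and the connections and
collect the results in Theorem~\ref{main}. In the last section we
compare the argument with the earlier ones. No result of~\cite{FM}
or~\cite{CFM} is assumed. We use only standard facts about the braid
matrix, the polynomial calculi and the representations of $SO_q(3)$,
which are stated where they enter.

\section{Frames and linear connections}

Let $\cA$ be an algebra with center $\bC$ and $\Omega^*(\cA)$ a
differential calculus over it. Tensor products of forms are taken over
$\cA$, and $\pi:\Omega^1\ot\Omega^1\to\Omega^2$ is the product.
Subscripts, as in $\pi_{12}=\pi\ot1$, indicate the factors on which a
map acts. Repeated upper and lower tensor indices are summed.

A \emph{frame} is a basis $\theta^a$ of $\Omega^1$ whose elements commute
with $\cA$. It is dual to the inner derivations $\ad\lambda_a$ if
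$df=[\lambda_a,f]\theta^a$ for all $f\in\cA$. The basic property of a
frame~\cite{DM} is the following.
\begin{equation}
\parbox{0.8\textwidth}{\em The bimodule maps between tensor powers of
$\Omega^1$ are the left-linear maps whose matrix in the frame has
entries in $\bC$.}
\label{const}
\end{equation}
Indeed a bimodule map sends a tensor product of frame elements to an
element which commutes with $\cA$, and the coefficients of such an
element are central. The converse is clear.

A \emph{metric} is a bimodule map $g:\Omega^1\ot\Omega^1\to\cA$ whose
matrix $g(\theta^a\ot\theta^b)$ is invertible. A \emph{flip} is a
bimodule endomorphism $\sigma$ of $\Omega^1\ot\Omega^1$ such that
\begin{equation}
\pi\circ(1+\sigma)=0.
\label{flip}
\end{equation}
The metric is symmetric if $g\circ\sigma$ is a multiple of $g$. A
\emph{linear connection}~\cite{Mou,DMMM} with flip $\sigma$ is a linear
map $D:\Omega^1\to\Omega^1\ot\Omega^1$ satisfying
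\begin{equation}
D(f\xi)=df\ot\xi+fD\xi,\qquad D(\xi f)=\sigma(\xi\ot df)+(D\xi)f.
\label{leib}
\end{equation}
One extends it by $D_2(\xi\ot\eta)=D\xi\ot\eta+\sigma_{12}(\xi\ot D\eta)$.
Its torsion is $d-\pi D$ and its curvature is $\Curv=\pi_{12}D_2D$. It is
compatible with $g$ if $g_{23}D_2=d\circ g$.

Suppose now that there is a 1-form $\theta$, a `Dirac operator', with
\begin{equation}
df=-[\theta,f],\qquad \theta^2=0.
\label{inner}
\end{equation}
Then $d\xi=-\theta\xi-\xi\theta$ for every 1-form, since for $\xi=f\,df'$
both sides equal $df\,df'$. For any flip the formula~\cite{DMMM}
\begin{equation}
D\xi=-\theta\ot\xi+\sigma(\xi\ot\theta)
\label{D}
\end{equation}
satisfies~\eqref{leib}, and by~\eqref{flip} its torsion vanishes. In
$D_2(\xi\ot\eta)$ the two terms $\pm\sigma_{12}(\xi\ot\theta\ot\eta)$
cancel, so that
\begin{equation}
D_2\zeta=-\theta\ot\zeta+\sigma_{12}\sigma_{23}(\zeta\ot\theta),
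\qquad \zeta\in\Omega^1\ot\Omega^1.
\label{D2}
\end{equation}
In particular
\[
D_2D\xi=\theta\ot\theta\ot\xi
-(1+\sigma_{12})\sigma_{23}(\theta\ot\xi\ot\theta)
+\sigma_{12}\sigma_{23}\sigma_{12}(\xi\ot\theta\ot\theta).
\]
The map $\pi_{12}$ annihilates the first two terms, and we are left with
\begin{equation}
\Curv(\xi)=\pi_{12}\sigma_{12}\sigma_{23}\sigma_{12}
(\xi\ot\theta\ot\theta).
\label{curv}
\end{equation}

As in~\cite{FM}, the connection~\eqref{D} is called compatible with $g$
\emph{up to the conformal factor} $c\in\bC^\times$ if
\begin{equation}
g_{23}\sigma_{12}\sigma_{23}=c\,g_{12}.
\label{conf}
\end{equation}
By~\eqref{D2} this gives
\begin{equation}
g_{23}D_2\zeta=-\theta\,g(\zeta)+c\,g(\zeta)\,\theta,
\label{conf2}
\end{equation}
which for $c=1$ is exact compatibility.

\section{The quantum Euclidean space and a classical point}

We fix $q\in\bC^\times$, not a root of unity, and a square root of $q$.
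The restriction is needed for the center to be trivial, as the formalism
requires. We set
\[
h=q^{1/2}-q^{-1/2},\qquad \omega=q^{1/2}+q^{-1/2}.
\]
Indices take the values $-1,0,1$, also written $-,0,+$. The metric matrix
and the braid matrix of $SO_q(3)$ are~\cite{FRT}
$g^{ij}=g_{ij}=q^{i/2}\delta_{i,-j}$ and
\begin{equation}
(\hat R^{\pm1})^{ij}_{kl}=q^{\pm ij}\delta^i_l\delta^j_k
\pm(q-q^{-1})\,H\big({\pm}(l-i)\big)
\big(\delta^i_k\delta^j_l-g^{ij}g_{kl}\big),
\label{R}
\end{equation}
where no index is summed, $H(n)=1$ for $n>0$ and $H(n)=0$ otherwise. The
matrix $\hat R$ is symmetric and has the standard properties~\cite{FRT}
\begin{gather}
\hat R_{12}\hat R_{23}\hat R_{12}=\hat R_{23}\hat R_{12}\hat R_{23},
\label{braid}\\
\hat R=q\,\Ps-q^{-1}\Pa+q^{-2}\Pt,\qquad
(\Pt)^{ij}_{kl}=\frac{g^{ij}g_{kl}}{q+1+q^{-1}},
\label{spec}\\
g_{il}(\hat R^{\pm1})^{lm}_{jk}=(\hat R^{\mp1})^{ml}_{ij}g_{lk},\qquad
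g^{il}(\hat R^{\pm1})^{jk}_{lm}=(\hat R^{\mp1})^{ij}_{ml}g^{lk}.
\label{gR}
\end{gather}
Here $\Ps,\Pa,\Pt$ are the spectral projectors. Each is a polynomial in
$\hat R$, and also in $\hat R^{-1}$.

The algebra $\bR^3_q$ has generators $x^i$ and relations
$(\Pa)^{ij}_{kl}x^kx^l=0$. To keep indices apart from exponents we write
$u=x^0$ and $y=x^+$. The relations are then
\begin{equation}
x^-u=q\,ux^-,\qquad uy=q\,yu,\qquad [y,x^-]=hu^2.
\label{xx}
\end{equation}
The element $r^2=g_{ij}x^ix^j$ is central, and
\begin{equation}
\omega\,x^-y=r^2-qu^2,\qquad \omega\,yx^-=r^2-q^{-1}u^2.
\label{r2}
\end{equation}
The algebra $\cA$ of~\cite{FM} is obtained by adjoining $u^{-1}$, an
invertible square root $r$ of $r^2$ commuting with the $x^i$, and an
invertible `dilatator' $\Lambda$ with
\begin{equation}
x^i\Lambda=q\,\Lambda x^i,\qquad r\Lambda=q\,\Lambda r.
\end{equation}
We say that $f$ has \emph{dimension} $n$ if $f\Lambda=q^n\Lambda f$.

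By~\eqref{r2} the monomials $\Lambda^kr^lu^my^n$ ($n\ge0$) and
$\Lambda^kr^lu^m(x^-)^n$ ($n>0$) span $\cA$. The substitution
$x^-=\omega^{-1}(r^2-qu^2)y^{-1}$ respects the relations and maps these
monomials to independent elements of the algebra of $q$-commuting Laurent
polynomials in $\Lambda,r,u,y$. Hence $\cA$ is a subalgebra of the latter
and has no zero divisors. Each Laurent monomial $\Lambda^kr^lu^my^n$ is
an eigenvector for conjugation by $r,u,y,\Lambda$, and invariance under
these four forces in turn $k=0$, $n=0$, $m=0$, $l=0$. Hence the center of
$\cA$ is $\bC$.

Let $\cB\subset\cA$ be the subalgebra generated by $r^{\pm1}$, $u^{\pm1}$
and $y$. It has the basis $r^lu^my^n$ ($n\ge0$), and its only nontrivial
commutation relation is $uy=q\,yu$. There is therefore an algebra
homomorphism
\begin{equation}
\varepsilon:\cB\to\bC,\qquad
\varepsilon(r)=\varepsilon(u)=1,\quad\varepsilon(y)=0.
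\label{eps}
\end{equation}
This is our classical point; one can picture it as the north pole of the
unit sphere. It does not extend to $\cA$, but we shall need it only on
$\cB$.

\section{The differential calculi and their frames}

The first covariant calculus on $\bR^3_q$~\cite{CSW} is generated by the
$\xi^i=dx^i$ with the relations
\begin{equation}
x^i\xi^j=q\,\hat R^{ij}_{kl}\,\xi^kx^l,\qquad
(\Ps+\Pt)^{ij}_{kl}\,\xi^k\xi^l=0.
\label{calc}
\end{equation}
The $\xi^i$ are a basis of the 1-forms both as a left and as a right
module. From~\eqref{gR} one has $r^2\xi^j=q^2\xi^jr^2$. We need the
explicit form of~\eqref{calc} only for $y$ and $u$. By~\eqref{R} it is
\begin{equation}
y\,\xi^j=q^{1+j}\xi^jy,\qquad
u\,\xi^j-q\,\xi^ju=\nu_j\,y\,\xi^{j-1}\qquad\text{(no sum)},
\label{yu}
\end{equation}
with $\nu_-=0$, $\nu_0=-q^{1/2}(q-q^{-1})$ and $\nu_+=q-q^{-1}$.

The bimodule of 1-forms is extended to $\cA$, as in~\cite{FM}, by
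\begin{equation}
r\xi^j=q\,\xi^jr,\qquad \xi^j\Lambda=q\,\Lambda\xi^j.
\label{rL}
\end{equation}
This is consistent. On the free right $\cA$-module with basis $\xi^j$ the
rules~\eqref{rL} respect the relations of $r$ and $\Lambda$, and left
multiplication by $u$ is invertible because its matrix is triangular with
diagonal $qu$. The same argument applies with left and right exchanged.
Thus the $\xi^j$ remain a basis on both sides.

The Dirac operator~\cite{Ste} comes from $\rho=r^2$. If we differentiate
$\rho x^i=x^i\rho$ and $\rho\,d\rho=q^2d\rho\,\rho$ we find
\[
[d\rho,x^i]=-(1-q^{-2})\rho\,\xi^i,\qquad (1+q^2)(d\rho)^2=0.
\]
Also $d\rho=(1+q^{-1})g_{ij}\xi^ix^j$, by~\eqref{calc} and~\eqref{spec}.
Therefore
\begin{equation}
\theta=\frac{\rho^{-1}d\rho}{1-q^{-2}}
=\frac{r^{-2}g_{ij}\xi^ix^j}{1-q^{-1}}
\label{theta}
\end{equation}
satisfies $dx^i=-[\theta,x^i]$ and $\theta^2=0$. The differential extends
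to $\cA$ by~\eqref{inner}. Since $\theta$ has dimension $0$ we have
$d\Lambda=0$, which is the convention of~\cite{FM}.

We now construct the frame. Fix $\alpha\in\bC^\times$ and set
\begin{equation}
\theta^a=\alpha^{-1}\Lambda^{-1}\theta^a_j\,\xi^j,\qquad
\theta^a_j=\begin{cases}
c^a_j\,r^{-a-1}u^j\,y^{a-j},& j\le a,\\ 0,& j>a,
\end{cases}
\label{frame}
\end{equation}
where the $c^a_j$ are numbers and $c^a_a=1$. Each term of $\theta^a$
commutes with $\Lambda$, since it has dimension $0$. It commutes with
$r$, which picks up $q^{-1}$ in passing $\Lambda^{-1}$ and $q$ in passing
$\xi^j$. It commutes with $y$, which picks up $q^{-1}q^{-j}q^{1+j}=1$.

For $u$ we need $\delta(\theta^a_j\xi^j)=0$, where
$\delta\xi=u\xi-q\,\xi u$. By~\eqref{xx} and~\eqref{yu}, for each $j$,
\[
\delta(u^jy^{a-j}\xi^j)=(1-q^{j-a})\,u^{j+1}y^{a-j}\xi^j
+\nu_j\,u^jy^{a-j+1}\xi^{j-1}.
\]
The first term vanishes for $j=a$, and the others cancel in pairs if
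\begin{equation}
(1-q^{j-a})\,c^a_j+\nu_{j+1}\,c^a_{j+1}=0\qquad(j<a).
\label{rec}
\end{equation}
We take this recursion as the definition of the $c^a_j$. With rows and
columns in the order $-,0,+$ it gives
\begin{equation}
(\theta^a_j)=\begin{pmatrix}
u^{-1}&0&0\\
q\omega\,r^{-1}u^{-1}y&r^{-1}&0\\
-q^2\omega\,r^{-2}u^{-1}y^2&-(q+1)r^{-2}y&r^{-2}u
\end{pmatrix}.
\label{matrix}
\end{equation}

No calculation is needed for $x^-$. By~\eqref{r2} the product $yx^-$ is a
polynomial in $r$ and $u$, so $y[x^-,\theta^a]=[yx^-,\theta^a]=0$. The
factor $y$ can be cancelled, because $\Omega^1$ is free and $\cA$ has no
zero divisors. Finally~\eqref{matrix} is triangular with invertible
diagonal, so it has an inverse $(e^i_a)$ with entries in $\cB$. The
$\theta^a$ are therefore a frame. It is the one found in~\cite{FM}, and
we note that
\begin{equation}
\theta^a_j\in\cB,\qquad \varepsilon(\theta^a_j)=\delta^a_j.
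\label{pole}
\end{equation}

We come to the $RTT$-relations. For a polynomial $M$ in $\hat R$ let
$[M]$ be the right-linear map with
$[M](\xi^i\ot\xi^j)=M^{ij}_{kl}\,\xi^k\ot\xi^l$. By~\eqref{calc}
and~\eqref{braid},
\[
x^k\,\xi^i\ot\xi^j
=q^2(\hat R_{12}\hat R_{23})^{kij}_{lmn}\,\xi^l\ot\xi^m\,x^n,\qquad
\hat R_{12}\hat R_{23}M_{12}=M_{23}\hat R_{12}\hat R_{23}.
\]
So $[M]$ commutes with left multiplication by the $x^k$. It clearly does
so for $r$ and $\Lambda$, and hence for the inverses of $u,r,\Lambda$. It
is thus a bimodule map, and by~\eqref{const}
\[
[M](\theta^a\ot\theta^b)=N^{ab}_{cd}\,\theta^c\ot\theta^d
\]
for some \emph{numerical} matrix $N$. To compare the two bases we move
the coefficients of $\theta^b$ to the left of $\theta^a$. Since
$\theta^b_j$ has dimension $-1$, we get
\begin{equation}
\theta^a\ot\theta^b=q\,\alpha^{-2}\Lambda^{-2}\,T^{ab}_{ij}\,
\xi^i\ot\xi^j,\qquad T^{ab}_{ij}=\theta^b_j\theta^a_i.
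\label{T}
\end{equation}
Applying $[M]$ we obtain $NT=TM$. This is an identity between matrices
over $\cB$, and $\varepsilon(T)=1$ by~\eqref{pole}. Therefore $N=M$. We
have proved that
\begin{equation}
[M](\theta^a\ot\theta^b)=M^{ab}_{cd}\,\theta^c\ot\theta^d,\qquad MT=TM.
\label{key}
\end{equation}

All the relations of the frame are instances of~\eqref{key}. The inverse
of $T$ is the matrix $(e^i_ae^j_b)$, so for $M=\hat R$ we have the
$RTT$-relations
\begin{equation}
\hat R^{ab}_{cd}\,\theta^d_j\theta^c_i
=\theta^b_l\theta^a_k\,\hat R^{kl}_{ij},\qquad
\hat R^{ij}_{kl}\,e^k_ae^l_b=e^i_ce^j_d\,\hat R^{cd}_{ab}.
\label{RTT}
\end{equation}
For $M=\Pt$ we have $g^{ab}g_{cd}T^{cd}_{ij}=T^{ab}_{kl}g^{kl}g_{ij}$.
Since $\theta^0_+=0$, we know that $T^{00}_{kl}g^{kl}=r^{-2}$. Setting
$a=b=0$ and then substituting back gives the $gTT$-relations
\begin{equation}
g_{ab}T^{ab}_{ij}=r^{-2}g_{ij},\qquad T^{ab}_{ij}g^{ij}=r^{-2}g^{ab}.
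\label{gTT}
\end{equation}
By~\eqref{calc} the kernel of $\pi$ is the image of $[\Ps+\Pt]$, that is,
\begin{equation}
\ker\pi=\ker\,[\Pa].
\label{ker}
\end{equation}
So for $M=\Ps+\Pt$ we find that the quadratic relations of the $\theta^a$
are exactly those of the $\xi^i$:
\begin{equation}
(\Ps+\Pt)^{ab}_{cd}\,\theta^c\theta^d=0.
\label{wedge}
\end{equation}

Define $\lambda_a\in\cA$ by $\theta=-\lambda_a\theta^a$. Then
$df=[\lambda_a,f]\theta^a$. Moreover
$\theta\ot\theta=\lambda_a\lambda_b\,\theta^a\ot\theta^b$ lies in
$\ker\pi$, so by~\eqref{key} and~\eqref{ker} the $\lambda_a$ satisfy the
relations of the $x^i$:
\begin{equation}
\lambda_a\lambda_b\,(\Pa)^{ab}_{cd}=0.
\label{ll}
\end{equation}
To find them explicitly, note that
$\alpha\,g_{ab}\theta^b_j\Lambda\,\theta^a=r^{-2}g_{ij}\xi^i$
by~\eqref{gTT}. We multiply on the right by $x^j$ and compare
with~\eqref{theta}, which gives
$\lambda_a=\alpha(1-q)^{-1}\Lambda\,g_{ab}\theta^b_jx^j$. By~\eqref{matrix}
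and~\eqref{r2} the sums $\theta^b_jx^j$ equal $u^{-1}x^-$, $q\,u^{-1}r$
and $-q^2u^{-1}y$ for $b=-,0,+$. Hence
\begin{equation}
(\lambda_-,\lambda_0,\lambda_+)
=\alpha h^{-1}\Lambda u^{-1}\,\big(q\,y,\;-q^{1/2}r,\;-x^-\big).
\label{lambda}
\end{equation}

It remains to consider the second calculus $\bar\Omega^*(\cA)$. Its
generators $\bar\xi^i=\bar dx^i$ satisfy the same relations among
themselves as the $\xi^i$, and
\begin{equation}
x^i\bar\xi^j=q^{-1}(\hat R^{-1})^{ij}_{kl}\,\bar\xi^kx^l,\qquad
r\bar\xi^j=q^{-1}\bar\xi^jr,\qquad
\bar\xi^j\Lambda=q\,\Lambda\bar\xi^j.
\end{equation}
Replace $q^{1/2}$ by $q^{-1/2}$ and change the sign of every index.
By~\eqref{R} this exchanges $\hat R$ with $\hat R^{-1}$, and it preserves
the metric matrix and the three projectors. Consequently
\begin{equation}
x^i\mapsto x^{-i},\qquad r\mapsto r,\qquad
\Lambda\mapsto\Lambda^{-1},\qquad \xi^i\mapsto\bar\xi^{-i}
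\label{iso}
\end{equation}
is an isomorphism from the first calculus with parameter $q^{-1}$ onto
the second with parameter $q$. We define $\bar\theta^a$ and
$\bar\lambda_a$ as the images of $\theta^{-a}$ and $\lambda_{-a}$, with a
constant $\bar\alpha$ in place of $\alpha$. They inherit all the
properties proved above. The choice $\bar\alpha=q\alpha$ gives the barred
frame of~\cite{FM}, with $\bar\lambda_\pm=\Lambda^{-2}\lambda_\pm$ and
$\bar\lambda_0=-\Lambda^{-2}\lambda_0$.

\section{The metric and the linear connections}

By~\eqref{const} we can define a metric by
$g(\theta^a\ot\theta^b)=g^{ab}$. From~\eqref{T} and~\eqref{gTT} its values
on the differentials are
\begin{equation}
g(\xi^i\ot\xi^j)=q^{-1}\alpha^2\,r^2\Lambda^2\,g^{ij}.
\label{gxi}
\end{equation}
For either sign we set
\begin{equation}
S=(q\hat R)^{\pm1},\qquad \sigma=[S].
\label{S}
\end{equation}
By~\eqref{key} the matrix of $\sigma$ is $S$ in the frame as well as in
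the basis of differentials. From~\eqref{spec} we have $\Pa(1+S)=0$, so
$\sigma$ is a flip by~\eqref{ker}. We also have $g\circ\sigma=q^{\mp1}g$,
so the metric is symmetric. Formula~\eqref{D} now gives two torsion-free
linear connections.

Both are flat. The map $\sigma$ satisfies the braid equation, so
$w=\sigma_{12}\sigma_{23}\sigma_{12}$ satisfies
$\sigma_{12}w=w\sigma_{23}$. Since $[\Pa]$ is a polynomial in $\sigma$
and $\theta^2=0$,
\[
[\Pa]_{12}\,w(\xi\ot\theta\ot\theta)
=w\big(\xi\ot[\Pa](\theta\ot\theta)\big)=0.
\]
By~\eqref{ker} and~\eqref{curv} this says that $\Curv=0$.

The second of Equations~\eqref{gR} gives
\begin{equation}
S^{bc}_{ef}\,S^{ae}_{dm}\,g^{mf}
=q^{\pm2}(\hat R^{\pm1})^{bc}_{ef}\,g^{an}(\hat R^{\mp1})^{ef}_{nd}
=q^{\pm2}g^{ab}\delta^c_d.
\label{SgS}
\end{equation}
This is condition~\eqref{conf}, evaluated on
$\theta^a\ot\theta^b\ot\theta^c$, with $c=q^{\pm2}$. The word `conformal'
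can here be taken literally. Since $r\theta=q\,\theta r$,
Equation~\eqref{conf2} becomes
\begin{equation}
(g_{23}D_2\zeta)\,r^{\pm2}=d\big(g(\zeta)\,r^{\pm2}\big).
\end{equation}
Thus $D$ is exactly compatible with the left-linear map
$\zeta\mapsto g(\zeta)r^{\pm2}$.

We turn to covariance. The quantum group $SO_q(3)$ coacts on the
subalgebra $\cA'$ generated by the $x^i$, $r^{\pm1}$ and
$\Lambda^{\pm1}$, and on the tensors in the $\xi^i$ with coefficients in
$\cA'$. The $x^i$ and the $\xi^i$ transform as the vector representation
$V$, while $r$ and $\Lambda$ are invariant. A map is \emph{covariant} if
it preserves these tensors and commutes with the coaction on them. The
form $\theta$ and the tensor $g^{ij}$ are invariant, and $\hat R$ is an
intertwiner. So $g$, $\sigma$ and $D$ are covariant, by~\eqref{gxi},
\eqref{S} and~\eqref{D}.

For uniqueness we use the following standard facts~\cite{KS}. Every
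finite-dimensional comodule of $SO_q(3)$ is a direct sum of irreducible
ones of spin $l=0,1,2,\dots$, with weights $-l,\dots,l$. The projectors
$\Ps,\Pa,\Pt$ split $V\ot V$ into its components of spin $2,1,0$. The
generator $x^i$ has weight $i$.

Let $\chi$ be a covariant bimodule map between tensor powers of
$\Omega^1$, and consider the entries of its matrix in the basis of
differentials. By~\eqref{const} and~\eqref{frame} they lie in the algebra
generated by $\cB$ and $\Lambda^{\pm1}$, where no negative weight occurs.
By covariance they span a finite-dimensional subcomodule of $\cA'$. This
can contain only spin $0$, so the entries are invariant. Expanding them
in a basis of their span, we see that the matrix of $\chi$ is a sum of
numerical intertwiners multiplied by invariant elements.

We apply this twice. If $g'$ is a covariant metric, it follows that
$g'(\xi^i\ot\xi^j)=g^{ij}f$ for some $f\in\cA'$. Then
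$g'(\theta^a\ot\theta^b)=g^{ab}z$ with $z=q\alpha^{-2}\Lambda^{-2}r^{-2}f$,
and $z\in\bC$ by~\eqref{const}. So $g'$ is a constant multiple of $g$.
If $D'$ is a covariant torsion-free connection with flip $\sigma$, then
$\chi=D'-D$ is a covariant bimodule map by~\eqref{leib}. An intertwiner
$V\to V\ot V$ takes its values in the component of spin $1$, so
$[\Pa]\chi=\chi$. But the vanishing of the two torsions gives
$\pi\chi=0$, that is, $[\Pa]\chi=0$. So $D'=D$.

The isomorphism~\eqref{iso} carries all of this to the second calculus.
It respects covariance, because the same change of indices identifies
$SO_{q^{-1}}(3)$ with $SO_q(3)$. The two flips again have the matrices
$(q\hat R)^{\pm1}$ and the conformal factors $q^{\pm2}$, and
\begin{equation}
g(\bar\theta^a\ot\bar\theta^b)=g^{ab},\qquad
g(\bar\xi^i\ot\bar\xi^j)=q\,\bar\alpha^2\,r^2\Lambda^{-2}g^{ij}.
\label{gbar}
\end{equation}
This completes the proof of the following statement.

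\begin{theorem}[Fiore and Madore]
\label{main}
Let $q$ not be a root of unity. For each of the two covariant calculi
over $\cA$ the following hold.
\begin{enumerate}
\item There is a frame dual to inner derivations. It is given
by~\eqref{frame}, \eqref{matrix} and~\eqref{lambda}, or by their images
under~\eqref{iso}. Its components satisfy the $RTT$- and
$gTT$-relations~\eqref{RTT}, \eqref{gTT}. The frame satisfies the same
quadratic relations as the differentials, and the $\lambda_a$ satisfy
those of the coordinates.
\item The matrix $g^{ab}$ defines in this frame a covariant metric, the
only one up to a constant factor. On the differentials it is given
by~\eqref{gxi} or~\eqref{gbar}.
\item For each sign there is a flip with matrix $(q\hat R)^{\pm1}$ both in
the frame and in the basis of differentials. The metric is symmetric with
respect to it. There is exactly one covariant torsion-free linear
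connection with this flip, namely~\eqref{D}.
\item This connection has zero curvature and is compatible with the
metric up to the conformal factor $q^{\pm2}$.
\end{enumerate}
\end{theorem}

\section{Conclusions}

The theorem, with its explicit frame, derivations, metric and
connections, is due to Fiore and Madore~\cite{FM}. So is the idea of
deducing flatness from the braid equation; we have only written their
argument without indices. They also remark that the flip and the metric
could be computed directly on the differentials. The material of
Section~2 goes back to~\cite{DM,DMMM}, and a frame-free treatment of
inner calculi can be found in~\cite{Maj}.

What we believe to be new is the passage from~\eqref{pole}
to~\eqref{key}. It is analogous to the familiar use of the counit to
evaluate invariant objects on a quantum group~\cite{Wor}. It replaces the
45 identities checked by computer in~\cite{FM}. The 27 equations for the
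frame are replaced by the three steps of~\eqref{rec}. The $\lambda_a$ and
their relations, which were exhibited and then verified, are now
consequences. The subalgebra $\cB$ also supplies a proof of the
uniqueness of the connections, for which~\cite{FM} gives no details.

The method of~\cite{CFM} yields more than ours does. It covers every
dimension, and it produces realizations of the Borel subalgebras of
$U_qso(N)$ which have other applications~\cite{FSW}. Related realizations
are known for the Podle\'s spheres~\cite{SW}. For the present theorem,
however, neither the cross product nor the universal $R$-matrix nor these
realizations are needed.

The uniqueness of the connection is asserted for a fixed flip, and we
have not classified the flips. Nor have we taken up the discussions of
reality conditions and of the commutative limit in~\cite{FM}, which lie
outside the theorem.

\end{document}
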